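\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\pn}{\phi_{\neq}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Planar flows on tori of arbitrary size]{Planar flows on tori of arbitrary size: global existence and blow-up for the Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
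We prove that a strong planar helical flow yields global solutions of the three dimensional Kuramoto-Sivashinsky equation on every torus, with any number of growing modes in every direction. The result holds in all dimensions, for all planar flows that enhance dissipation. In dimensions $d\geq16$ we construct smooth periodic solutions that blow up in finite time, for any amplitude of the flow, including zero. In these dimensions the required amplitude must therefore grow with the data. Global existence is also obtained for the advective Keller-Segel equation in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq2$, and write the points of $\T^d=[0,L_1]\times\dots\times[0,L_d]$ as $(x,y)$ with $x\in\T^{d-1}$. By a \emph{planar flow} we mean a vector field $v=(V(y),0)$ with $V\in L^\infty(\T^1;\R^{d-1})$. For $\gamma\in\{1,2\}$ and an amplitude $A\geq0$, let $\cS_t$ be the solution operator of
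\begin{equation}\label{e:lin}
\pa_t\theta+Av\cdot\nabla\theta+(-\Delta)^\gamma\theta=0 .
\end{equation}
We denote by $\av f(y)$ the average of $f$ in $x$ and put $f_{\neq}=f-\av f$. The flow acts only on $f_{\neq}$, and its effect is measured by the dissipation time
\[
\tau_\gamma(A)=\min\big\{t>0:\ \norm{\cS_tf_{\neq}}_{L^2}\leq\tfrac14\norm{f_{\neq}}_{L^2}\ \text{ for all } f\in L^2\big\}.
\]
We will see that $\tau_\gamma(A)\to0$ as $A\to\infty$ exactly when $k\cdot V$ is constant on no interval, for each nonzero horizontal frequency $k$ (Assumption~\ref{a:V}). The model case is that of the planar helical flows of Feng, Shi and Wang~\cite{FSW},
\begin{equation}\label{e:helical}
d=3,\qquad V(y)=u(y)\big(\sin(2\pi y/L_3),\cos(2\pi y/L_3)\big).
\end{equation}

Our main application is to real solutions of the advective Kuramoto-Sivashinsky equation
\begin{equation}\label{e:KS}
\pa_t\phi+Av\cdot\nabla\phi+\tfrac12|\nabla\phi|^2+\Delta^2\phi+\Delta\phi=0 .
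\end{equation}
The parameter $\nu$ of~\cite{FSW} is $1/A$, after a change of time scale. For $A=0$ and $d=1$, the derivative of every solution enters a fixed ball of $L^2$~\cite{NST,CEES,Goodman}. For $A=0$ and $d\geq2$, global existence is a long-standing question; see~\cite{AMM} for a recent account. Feng and Mazzucato~\cite{FM} obtained global solutions for flows that enhance the dissipation of all nonconstant modes. Planar flows were treated by Coti Zelati, Dolce, Feng and Mazzucato~\cite{CDFM} for $d=2$, and in~\cite[Theorem 1.1]{FSW} for~\eqref{e:helical}. Both papers require $L_d<2\pi$, so that no mode in the kernel of the flow grows, and the restriction remains in the survey~\cite{MFN}. More recent work concerns a damped equation on $\R^3$ with Couette flow~\cite{KW}, and the Cahn-Hilliard equation with time dependent helical flows~\cite{FFHMQ}.

Our first theorem removes the restriction on the torus, in every dimension. Fix $s$ and $q$ with
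\begin{equation}\label{e:sq}
s\geq0,\qquad s>\frac d2-2,\qquad q\geq4,\qquad q>\frac{8}{2s+4-d},
\end{equation}
and let $X=L^2_yH^s_x$. The index $d/2-2$ is the one given by scaling. For $d\leq3$ we may take $X=L^2$.

\begin{theorem}\label{t:KS}
Let $d\geq2$ and let $L_1,\dots,L_d$ be arbitrary. There are $\epsilon_0,C>0$, depending only on $\T^d,s,q$, such that the following holds for every planar flow. If $\phi_0\in X$ and
\begin{equation}\label{e:threshold}
\tau_2(A)\,(1+\norm{\phi_0}_X)^q\leq\epsilon_0,
\end{equation}
then~\eqref{e:KS} has a unique global weak solution with datum $\phi_0$ such that $\phi\in C([0,\infty);X)$ and $\Delta\phi\in L^2_{loc}([0,\infty);X)$. Moreover,
\begin{equation}\label{e:concl}
\norm{\pn(t)}_X\leq C\,2^{-t/\tau_2(A)}\norm{\pn(0)}_X,\qquad \limsup_{t\to\infty}\norm{\pa_y\av\phi(t)}_{L^2_y}\leq C .
\end{equation}
Under Assumption~\ref{a:V}, condition~\eqref{e:threshold} holds for all $A\geq A_0(\T^d,V,s,q,\norm{\phi_0}_X)$.
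\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] Assumption~\ref{a:V} is weaker than the hypotheses on the flow in~\cite{CDFM,FSW}. For $d=3$ the data may lie in $L^2$, where~\cite{FSW} needs $H^1$.
\item[(2)] For~\eqref{e:helical} with $u=1$, taking $s=1$ and $q=4$ shows that $A\geq C(1+\norm{\phi_0}_{H^1})^6$ suffices. The amplitude given by the proof in~\cite{FSW} is exponential in a power of $\norm{\phi_0}_{L^2}$.
\item[(3)] We use the decomposition and bootstrap scheme of~\cite{BH,CDFM,FSW}. The kernel component is controlled by a forced version of the Lyapunov argument of~\cite{CEES,Goodman}.
\end{itemize}
\end{remark}

The strongest statement one could hope for is that a single amplitude works for all data. This is false in high dimensions.

\begin{theorem}\label{t:blow}
Let $d\geq16$, let $L_1,\dots,L_d$ be arbitrary, and let $V$ be smooth. For every $A\geq0$ there are $T^*<\infty$ and a real solution $\phi\in C^\infty([0,T^*)\times\T^d)$ of~\eqref{e:KS} such that
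\[
\liminf_{t\to T^*}\,(T^*-t)^{3/4}\norm{\nabla\phi(t)}_{L^\infty}>0,\qquad \lim_{t\to T^*}\norm{\phi(t)}_X=\infty .
\]
Its datum satisfies $\norm{\phi(0)}_X\leq C(1+A)^{(s+2)/3}$, with $C$ independent of $A$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] The case $A=0$ is the classical periodic Kuramoto-Sivashinsky equation, for which, to our knowledge, no real solution was known to blow up in any dimension. Blow-up was known for certain boundary value problems~\cite{Po}, and for the nonlinearity $|\nabla\phi|^p$ with $p>2$~\cite{BBT}.
\item[(2)] Let $A_*(R)$ be the least amplitude beyond which all data with $\norm{\phi_0}_X\leq R$ give global solutions. For $d\geq16$ and the trigonometric flow of Example~\ref{ex}, the two theorems give $cR^{3/(s+2)}\leq A_*(R)\leq CR^{q(m+4)/4}$ for large $R$, where $m=2\lfloor d/2\rfloor$.
\item[(3)] For $2\leq d\leq15$ we do not decide whether $A_*(R)$ is bounded. In particular, we make no claim of blow-up in the physical dimensions.
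\end{itemize}
\end{remark}

Finally we consider the advective Keller-Segel equation
\begin{equation}\label{e:KSegel}
\pa_t\rho+Av\cdot\nabla\rho-\Delta\rho+\nabla\cdot(\rho\nabla c)=0,\qquad-\Delta c=\rho-\bar\rho,
\end{equation}
where $\bar\rho$ is the mean of $\rho$. In dimensions two and three, blow-up is prevented by flows with a small dissipation time on all nonconstant modes~\cite{KX,IXZ}. Shear flows were studied in~\cite{BH}, with a mass restriction when $d=3$, and \cite[Theorem 1.2]{FSW} allows any mass for the flows~\eqref{e:helical}. That result extends as follows.

\begin{theorem}\label{t:KSegel}
Let $d\geq2$, let $V$ be smooth and satisfy Assumption~\ref{a:V}, and let $0\leq\rho_0\in L^\infty(\T^d)$. There is $A_0=A_0(\T^d,V,\norm{\rho_0}_{L^\infty})$ such that, for $A\geq A_0$, the solution of~\eqref{e:KSegel} with datum $\rho_0$ is global, uniformly bounded, and classical for $t>0$.
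\end{theorem}

Constants $C$ and $c$ may change at each occurrence, and never depend on $A$.

Section~\ref{s:lin} estimates the dissipation time. Theorems~\ref{t:KS}, \ref{t:blow} and~\ref{t:KSegel} are proved in Sections~\ref{s:KS}, \ref{s:blow} and~\ref{s:KSegel} respectively.

\section{Dissipation enhancement of planar flows}\label{s:lin}
Let $k\neq0$ belong to the dual lattice of $\T^{d-1}$. On the $k$th horizontal mode, $\cS_t$ acts as $e^{-tH_{A,k}}$, where
\[
H_{A,k}=(-\Delta_k)^\gamma+iAk\cdot V(y),\qquad\Delta_k=\pa_y^2-|k|^2 .
\]
This is a nonnegative self-adjoint operator on $L^2(\T^1)$ plus a bounded skew-adjoint one, so it is m-accretive. Wei's theorem~\cite[Theorem 1.3]{Wei} states that an m-accretive operator $H$ on a Hilbert space satisfies
\[
\norm{e^{-tH}}\leq e^{\pi/2-t\Psi(H)},\qquad\Psi(H)=\inf\{\norm{(H-i\lambda)g}:\lambda\in\R,\ g\in D(H),\ \norm g=1\}.
\]
Hence $\tau_\gamma(A)\leq3/\inf_{k\neq0}\Psi(H_{A,k})$. Also, if $f=(H_{A,k}-i\lambda)g$, the real part of its inner product with $g$ gives
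\begin{equation}\label{e:real}
\norm{(-\Delta_k)^{\gamma/2}g}_{L^2}^2\leq\norm f_{L^2}\norm g_{L^2},\qquad\text{and so}\qquad\Psi(H_{A,k})\geq|k|^{2\gamma}.
\end{equation}

\begin{assumption}\label{a:V}
There is no $k\neq0$ in the dual lattice of $\T^{d-1}$ for which $k\cdot V$ is almost everywhere constant on a nonempty open interval.
\end{assumption}

Part (i) below is the analogue for planar flows of the criterion in~\cite{CKRZ}. The rate in part (ii) is the one found in~\cite{CDFM,FSW} for $d=2,3$.

\begin{proposition}\label{p:lin}\leavevmode
\begin{itemize}
\item[(i)] For $\gamma=1,2$, one has $\tau_\gamma(A)\to0$ as $A\to\infty$ if and only if Assumption~\ref{a:V} holds.
\item[(ii)] If $V$ is smooth and $V'(y),\dots,V^{(m)}(y)$ span $\R^{d-1}$ for every $y$, then $\tau_2(A)\leq CA^{-4/(m+4)}$ for large $A$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that $\tau_\gamma(A)\not\to0$. Then there are $A_n\to\infty$, $k_n\neq0$, $\lambda_n\in\R$ and unit vectors $g_n$ for which $(H_{A_n,k_n}-iA_n\lambda_n)g_n$ is bounded in $L^2$. By~\eqref{e:real}, $k_n$ is bounded and $g_n$ is bounded in $H^\gamma$. The imaginary part of the same inner product shows that $\lambda_n$ is bounded. Along a subsequence $k_n=k$, $\lambda_n\to\lambda$, and $g_n$ converges uniformly to a continuous $g\not\equiv0$. Dividing by $A_n$ and passing to the limit in distributions, we get $(k\cdot V-\lambda)g=0$. So Assumption~\ref{a:V} fails.

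Conversely, let $k\cdot V=\lambda$ on an interval, and take a smooth $g\not\equiv0$ supported there. Then $\norm{e^{-t(H_{A,k}-iA\lambda)}g-g}_{L^2}\leq t\norm{(-\Delta_k)^\gamma g}_{L^2}$, so $\tau_\gamma(A)$ is bounded below.

(ii) For polynomials $P$ of degree at most $m$ with $\max_{[0,1]}|P|=1$, we have
\begin{equation}\label{e:local}
\norm g_{L^2(0,1)}\leq C_m\big(\norm{g''}_{L^2(0,1)}+\norm{Pg}_{H^{-2}(0,1)}\big).
\end{equation}
Otherwise compactness would produce such a $P$ and a nonzero affine $g$ with $Pg=0$.

Divide $\T^1$ into intervals of equal length $\delta$ comparable to $A^{-1/(m+4)}$. We must show that $\Psi(H_{A,k})\geq c\delta^{-4}$, and by~\eqref{e:real} we may assume $|k|\delta\leq1$. Put $W=Ak\cdot V-\lambda$ and $f=\Delta_k^2g+iWg$. On one of the intervals $I=[y_0,y_0+\delta]$, Taylor's formula and the spanning hypothesis give
\[
W(y_0+\delta z)=M\big(P(z)+O(\delta)\big),\qquad M\geq cA|k|\delta^m\geq c\delta^{-4},
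\]
with $P$ as above. We apply~\eqref{e:local} to $g(y_0+\delta z)$, absorb the $O(\delta)$ term, and use $iWg=f-\Delta_k(\Delta_kg)$. This yields
\[
\norm g_{L^2(I)}\leq C\big(\delta^2\norm{g''}_{L^2(I)}+\delta^2\norm{\Delta_kg}_{L^2(I)}+\delta^4\norm f_{L^2(I)}\big).
\]
Square and sum over $I$. Since $\norm{g''}_{L^2}^2\leq\norm{\Delta_kg}_{L^2}^2\leq\norm f_{L^2}\norm g_{L^2}$, we obtain $\norm g_{L^2}\leq C\delta^4\norm f_{L^2}$.
\end{proof}

\begin{example}\label{ex}\leavevmode
\begin{itemize}
\item The flow~\eqref{e:helical} satisfies Assumption~\ref{a:V} for every real analytic $u\not\equiv0$. Indeed, $k\cdot V=|k|u(y)\sin(2\pi y/L_3+\alpha_k)$ is analytic, has a zero, and does not vanish identically.
\item Let $V$ consist of the first $d-1$ entries of $(\sin z,\cos z,\sin2z,\cos2z,\dots)$, where $z=2\pi y/L_d$. For $e\in\R^{d-1}\setminus\{0\}$, the function $e\cdot V'$ is a nonzero solution of a linear differential equation with constant coefficients of order $m=2\lfloor d/2\rfloor$. So (ii) applies with this $m$. For $d=3$ this is~\eqref{e:helical} with $u=1$.
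\end{itemize}
\end{example}

\section{Global existence for the Kuramoto-Sivashinsky equation with a planar flow}\label{s:KS}
In this section $\gamma=2$, $\tau=\tau_2(A)$, and constants depend only on $\T^d,s,q$. Put $\psi=\pa_y\av\phi$ and $F=\frac12\av{|\nabla\pn|^2}$. Then~\eqref{e:KS} gives
\begin{align}
\pa_t\pn+Av\cdot\nabla\pn+\Delta^2\pn&=-\tfrac12\big(|\nabla\pn|^2\big)_{\neq}-\psi\,\pa_y\pn-\Delta\pn,\label{e:pn}\\
\pa_t\psi+\pa_y^4\psi+\pa_y^2\psi+\psi\,\pa_y\psi&=-\pa_yF.\label{e:psi}
\end{align}
Write $[k]=(1+|k|^2)^{1/2}$, and let $X^r$ be the space with norm
\[
\norm f_r^2=\sum_{k,\eta}[k]^{2s}(1+|k|^2+\eta^2)^r|\hat f(k,\eta)|^2 .
\]
Thus $X^0=X$, and we abbreviate $\norm\cdot_0$ to $\norm\cdot$. Let $\sigma=2-4/q$. By~\eqref{e:sq}, $1\leq\sigma<2$ and $s+\sigma>d/2$. We will use the product estimates
\begin{equation}\label{e:prod}
\norm{fg}_{-\sigma}\leq C\norm f\norm g,\qquad\norm{\psi g}_{-1}\leq C\norm\psi_{L^2_y}\norm g .
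\end{equation}
To prove the first, write $\sigma=b+r$ with $b>\frac12$, $r\geq0$ and $s+r>\frac{d-1}2$. If $k_3=k_1+k_2$, then
\[
[k_3]^{s-r}[k_1]^{-s}[k_2]^{-s}\leq C\max_i\,[k_i]^{-s-r}.
\]
Since $[k]^{-s-r}$ is square summable, Young's inequality gives $\norm{fg}_{H_x^{s-r}}\leq C\norm f_{H_x^s}\norm g_{H_x^s}$. It remains to note that $L^1_yH_x^{s-r}\subset H_y^{-b}H_x^{s-r}\subset X^{-\sigma}$. The second estimate follows from $L^1_yH^s_x\subset X^{-1}$.

For $I=[t',t'']$ with $|I|\leq1$, let $\norm g_{Y(I)}=\norm g_{C(I;X)}+\norm g_{L^2(I;X^2)}$. By interpolation,
\begin{equation}\label{e:interp}
\norm{\nabla g}_{L^4(I;X)}\leq\norm g_{Y(I)},\qquad\norm g_{L^2(I;X^r)}\leq|I|^{(2-r)/4}\norm g_{Y(I)}\quad(0\leq r\leq2).
\end{equation}
The operator $v\cdot\nabla$ commutes with horizontal derivatives, so it is skew-symmetric in $X$. If $\pa_tg+Av\cdot\nabla g+\Delta^2g=f$ on $I$, the energy identity and~\eqref{e:interp} therefore give
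\begin{equation}\label{e:energy}
\norm{\cS_{\cdot-t'}g(t')}_{Y(I)}\leq C\norm{g(t')},\qquad\norm{g-\cS_{\cdot-t'}g(t')}_{Y(I)}\leq C|I|^{(2-r)/4}\norm f_{L^2(I;X^{-r})}.
\end{equation}

Set $R=1+\norm{\phi_0}$. By~\eqref{e:prod}--\eqref{e:energy}, the bilinear and linear terms in Duhamel's formula for~\eqref{e:KS} have norms at most $CT^{1/q}$ and $CT^{1/2}$ on $Y([0,T])$. The contraction principle gives a unique maximal solution on an interval $[0,T_{\max})$, which continues as long as $\norm{\phi(t)}$ stays bounded. Moreover,
\begin{equation}\label{e:short}
\norm\phi_{Y([0,T_0])}\leq CR,\qquad T_0=cR^{-q}<T_{\max}.
\end{equation}
In particular $\norm\psi_{L^4(0,T_0;L^2_y)}\leq CR$. Since $q\geq4$, there is $t_1\in(0,T_0)$ with
\begin{equation}\label{e:t1}
\norm{\psi(t_1)}_{L^2_y}^2\leq CR^2T_0^{-1/2}\leq CR^q .
\end{equation}
The next lemma controls $\psi$ after this time, whatever the value of $L_d$.

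\begin{lemma}\label{l:psi}
One has $\psi\in C([t_1,T_{\max});L^2_y)$, and on this interval
\[
\norm{\psi(t)}_{L^2_y}^2\leq C\Big(1+e^{-(t-t_1)}\norm{\psi(t_1)}_{L^2_y}^2+\int_{t_1}^te^{-(t-t')}\norm{\nabla\pn(t')}^4\,dt'\Big).
\]
\end{lemma}

\begin{proof}
Locally in time, $F+\psi^2/2\in L^2_tL^1_y\subset L^2_tH^{-1}_y$, so $(\pa_t+\pa_y^4)\psi\in L^2_tH^{-2}_y$. By linear theory, $\psi\in C_tL^2_y\cap L^2_tH^2_y$ locally on $[t_1,T_{\max})$. This justifies the computation below.

Let $L=L_d$. Fix a smooth $\beta\geq0$ on $\T^1$ with integral one, supported in an interval of length at most $1/(5L)$. Let $b$ be a periodic function with $b'=10-10L\beta$. As in~\cite{CEES,Goodman}, we compare $\psi$ with a moving translate $B=b(y-a(t))$. Here $a$ solves the Lipschitz equation
\[
\dot a=\tfrac12M,\qquad M=\int\beta(y-a)\psi(t,y)\,dy,\qquad a(t_1)=0 .
\]
With primes denoting $\pa_y$, equation~\eqref{e:psi} gives
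\[
\frac12\frac d{dt}\norm{\psi-B}_{L^2}^2=-\norm{\psi''}_{L^2}^2+\norm{\psi'}_{L^2}^2+\int(B''+B)\psi''+\int F(\psi'-B')-\frac12\int B'\psi^2+\dot a\int B'\psi .
\]
Since $\psi$ has mean zero, the last two terms add up to
\[
-5\norm\psi_{L^2}^2+5L\int\beta(y-a)(\psi-M)^2\,dy\leq-5\norm\psi_{L^2}^2+\norm{\psi'}_{L^2}^2 .
\]
Now use $2\norm{\psi'}_{L^2}^2\leq\frac14\norm{\psi''}_{L^2}^2+4\norm\psi_{L^2}^2$, the bound $\norm{\psi'}_{L^\infty}\leq C\norm{\psi''}_{L^2}$, and Young's inequality. We find
\[
\frac d{dt}\norm{\psi-B}_{L^2}^2\leq-2\norm\psi_{L^2}^2+C\big(1+\norm F_{L^1}^2\big)\leq-\norm{\psi-B}_{L^2}^2+C\big(1+\norm{\nabla\pn}^4\big).
\]
The claim follows by Gronwall's inequality.
\end{proof}

We turn to the decay of $\pn$ over one dissipation time.

\begin{lemma}\label{l:decay}
There is $\epsilon_1\in(0,1)$ with the following property. Let $I=[t',t'']\subset[0,T_{\max})$ satisfy $|I|\leq\tau$ and
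\[
\tau^{1/q}\big(1+\norm{\pn(t')}\big)+\tau^{1/4}\norm\psi_{L^4(I;L^2_y)}\leq\epsilon_1 .
\]
Then $\norm\pn_{Y(I)}\leq C\norm{\pn(t')}$. If $|I|=\tau$, then also $\norm{\pn(t'')}\leq\frac12\norm{\pn(t')}$.
\end{lemma}

\begin{proof}
Let $N(t)=\norm\pn_{Y([t',t])}$. We apply~\eqref{e:energy} to the three terms on the right of~\eqref{e:pn}, with $r=\sigma,1,0$ respectively. By~\eqref{e:prod} and~\eqref{e:interp},
\[
\norm{\pn-\cS_{\cdot-t'}\pn(t')}_{Y([t',t])}\leq C\big(\tau^{1/q}N(t)+\tau^{1/4}\norm\psi_{L^4(I;L^2_y)}+\tau^{1/2}\big)N(t).
\]
The function $N$ is continuous and $N(t')=\norm{\pn(t')}$. For small $\epsilon_1$, it follows that $N(t'')\leq C\norm{\pn(t')}$, and that the left side is at most $C\epsilon_1\norm{\pn(t')}\leq\frac14\norm{\pn(t')}$. Finally $\norm{\cS_\tau\pn(t')}\leq\frac14\norm{\pn(t')}$, because $\cS_\tau$ acts separately on each horizontal mode.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:KS}]
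Let $K$ be larger than the constant in~\eqref{e:t1}. Let $t_*\in(t_1,T_{\max}]$ be maximal such that the bootstrap assumption
\begin{equation}\tag{H}
\norm{\psi(t)}_{L^2_y}^2\leq KR^q
\end{equation}
holds on $[t_1,t_*)$. If $I\subset[0,t_*)$ and $|I|\leq\tau$, then~\eqref{e:short}, (H) and~\eqref{e:threshold} give
\[
\tau^{1/q}R+\tau^{1/4}\norm\psi_{L^4(I;L^2_y)}\leq\epsilon_0^{1/q}+C\epsilon_0^{1/4}+(K\epsilon_0)^{1/2}.
\]
Choose $\epsilon_0=\epsilon_0(K)$ so that this is at most $\epsilon_1$. By induction on $n$, Lemma~\ref{l:decay} yields
\begin{equation}\label{e:steps}
\norm\pn_{Y([n\tau,t])}\leq C2^{-n}\norm{\pn(0)}\qquad\text{for }n\tau\leq t\leq(n+1)\tau,\ t<t_* .
\end{equation}
Hence $\int_0^{t_*}\norm{\nabla\pn}^4dt\leq CR^4$. Lemma~\ref{l:psi} and~\eqref{e:t1} now give $\norm\psi_{L^2_y}^2\leq C_1R^q$ on $[t_1,t_*)$, where $C_1$ does not depend on $K$. Taking $K\geq2C_1$ improves (H), so $t_*=T_{\max}$.

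Thus $\pn$ and $\psi$ are bounded on $[t_1,T_{\max})$. The mean $\bar\phi$ of $\phi$ satisfies $|\pa_t\bar\phi|\leq C(\norm{\nabla\pn}^2+\norm\psi_{L^2_y}^2)$, so it is bounded on bounded time intervals. The same is then true of $\norm{\phi(t)}$, and $T_{\max}=\infty$. The estimates~\eqref{e:concl} follow from~\eqref{e:steps} and Lemma~\ref{l:psi}. The last assertion follows from Proposition~\ref{p:lin}(i).
\end{proof}

\section{Finite time blow-up for the Kuramoto-Sivashinsky equation}\label{s:blow}
The singularity is modelled on a self-similar solution of $\pa_tU+\Delta^2U+\frac12|\nabla U|^2=0$. We write $z$ for a point of $\R^{16}$ or $\T^{16}$.

\begin{proposition}\label{p:profile}
There is a smooth, real, radial function $\Phi\not\equiv0$ on $\R^{16}$ such that
\begin{equation}\label{e:profile}
\Delta^2\Phi+\tfrac12|\nabla\Phi|^2+\tfrac14z\cdot\nabla\Phi+\tfrac12\Phi=0
\end{equation}
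and $|\nabla^j\Phi(z)|\leq C(1+|z|)^{-2-j}$ for $0\leq j\leq3$.
\end{proposition}

We first deduce Theorem~\ref{t:blow}, and prove the proposition afterwards. The profile is found by matching a concentrated regular steady state with an oscillating perturbation of a singular one. It is then localized by adjusting the unstable directions. This strategy is known for second order equations; see Collot, Rapha\"el and Szeftel~\cite{CRS} for the nonlinear heat equation, and~\cite{NWZ,CZ} for the Keller-Segel equation.

\subsection{From the profile to the torus}
For $t<0$ let $U(t,z)=|t|^{-1/2}\Phi(z/|t|^{1/4})$. Then
\begin{equation}\label{e:U}
\pa_tU+\Delta^2U+\tfrac12|\nabla U|^2=0,\qquad|\nabla^jU|\leq C\big(|z|+|t|^{1/4}\big)^{-2-j}\quad(j\leq3).
\end{equation}
Let $0<T\leq1$ and $0<\delta<\frac12$. On $[-T,0)\times\R^{16}$ and on $[-T,0)\times\T^{16}$ we use the spaces $\mathcal X$ and $\mathcal Y$ with norms
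\[
\norm\varepsilon_{\mathcal X}=\sup_t\Big(\frac T{|t|}\Big)^\delta\sum_{j=0}^3|t|^{\frac{2+j}4}\norm{\nabla^j\varepsilon(t)}_{L^\infty},\qquad\norm f_{\mathcal Y}=\sup_t\Big(\frac T{|t|}\Big)^\delta|t|^{\frac32}\norm{f(t)}_{L^\infty}.
\]
All functions and derivatives appearing in these norms are required to be continuous. Recall that
\begin{equation}\label{e:kernel}
\norm{\nabla^je^{-t\Delta^2}}_{L^\infty\to L^\infty}\leq C_jt^{-j/4}.
\end{equation}
Since $\delta<\frac12$, the operator $\mathcal G_0f(t)=\int_{-T}^te^{-(t-t')\Delta^2}f(t')\,dt'$ on the torus is therefore bounded from $\mathcal Y$ to $\mathcal X$, uniformly in $T$. The linearization at $U$ has a similar right inverse, provided the initial value is left free.

\begin{lemma}\label{l:inverse}
There are $\delta\in(0,\frac12)$ and a linear operator $\mathcal G:\mathcal Y\to\mathcal X$ on $\R^{16}$, with norm independent of $T$, such that $(\pa_t+\Delta^2+\nabla U\cdot\nabla)\mathcal Gf=f$ in distributions.
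\end{lemma}

\begin{proof}
The scaling $\varepsilon\mapsto\ell^2\varepsilon(\ell^4t,\ell z)$ fixes $U$, so we may take $T=1$. By~\eqref{e:kernel}, the equation $(\pa_t+\Delta^2+\nabla U\cdot\nabla)\varepsilon=f$ on $[-1,-\frac1{16}]$, with $\varepsilon(-1)=g\in C_b^3$, has a unique mild solution. It satisfies
\begin{equation}\label{e:onestep}
\sup_t\norm{\varepsilon(t)}_{C^3_b}\leq C\big(\norm g_{C^3_b}+\norm f_{L^\infty}\big).
\end{equation}
For $f=0$, define $(Kg)(z)=\frac14\varepsilon(-\frac1{16},\frac z2)$. Let $K_0$ be the same operator with $U$ replaced by $0$. Then
\[
(K_0^ng)(z)=4^{-n}\big(e^{-(1-16^{-n})\Delta^2}g\big)(2^{-n}z),
\]
so $K_0$ has spectral radius at most $\frac14$ on $C^3_b$.

For $g$ in the unit ball, $\nabla U\cdot\nabla\varepsilon$ is bounded in $C^1_b$ and is $O((1+|z|)^{-3})$. Its Duhamel integral is thus bounded in $C^4_b$ and tends to zero at infinity, uniformly in $g$. By interpolation and the Arzel\`a-Ascoli theorem, $K-K_0$ is compact on $C^3_b$. By the analytic Fredholm theorem, the spectrum of $K$ in $\{|\lambda|>\frac14\}$ is discrete. Choose $\delta\in(0,\frac12)$ so that it misses the circle $|\lambda|=16^{-\delta}$. Let $P_-$ and $P_+$ be the Riesz projections for the spectrum inside and outside this circle. They preserve real functions.

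Given $f\in\mathcal Y$, put $f_n(t,z)=64^{-n}f(16^{-n}t,2^{-n}z)$ for $t\in[-1,-\frac1{16}]$ and $n\geq0$. Let $\varepsilon_n$ be the solution with force $f_n$ and a datum $g_n$ to be chosen. The formulas $\varepsilon_n(t,z)=4^{-n}\varepsilon(16^{-n}t,2^{-n}z)$ define a solution $\varepsilon$ on $[-1,0)$ provided that
\[
g_{n+1}=\tfrac14\varepsilon_n\big(-\tfrac1{16},\tfrac\cdot2\big)=Kg_n+F_n .
\]
Here $F_n$ is linear in $f_n$, and $\norm{F_n}_{C^3_b}\leq C\norm{f_n}_{L^\infty}\leq C16^{-n\delta}\norm f_{\mathcal Y}$. This recursion is solved by
\[
g_n=\sum_{0\leq j<n}K^{n-1-j}P_-F_j-\sum_{j\geq n}K^{n-1-j}P_+F_j,
\]
where negative powers are taken on the range of $P_+$. The choice of $\delta$ gives $\norm{g_n}_{C^3_b}\leq C16^{-n\delta}\norm f_{\mathcal Y}$. By~\eqref{e:onestep}, $\mathcal Gf=\varepsilon$ has the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:blow}]
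We look for a solution depending only on $(x_1,\dots,x_{15},y)$, so we may assume $d=16$ and $s>6$. Choose smooth $\chi_1,\chi_2$ on $\T^{16}$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ equals $1$ near $0$ and is supported in a small ball. Let $\chi$ be a cutoff in a slightly larger ball, equal to $1$ near the support of $\chi_1$. We identify these balls with balls in $\R^{16}$, and set
\[
\mathcal L=\pa_t+\Delta^2+\Delta+\big(Av+\nabla(\chi U)\big)\cdot\nabla,\qquad\mathcal Pf=\chi_1\varepsilon_1+\chi_2\varepsilon_2,
\]
where $\varepsilon_1=\mathcal G(\chi_1f)$ and $\varepsilon_2=\mathcal G_0(\chi_2f)$. Then $\mathcal P:\mathcal Y\to\mathcal X$ is bounded uniformly in $T$, and $\mathcal L\mathcal Pf=f+\mathcal Rf$ with
\[
\mathcal Rf=\sum_{i=1}^2[\Delta^2,\chi_i]\varepsilon_i+(\nabla U\cdot\nabla\chi_1)\varepsilon_1+\nabla(\chi U)\cdot\nabla(\chi_2\varepsilon_2)+(\Delta+Av\cdot\nabla)\mathcal Pf .
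\]
In this expression $U$ occurs only away from $z=0$, where it is bounded in $C^3$ by~\eqref{e:U}. An operator of order $j\leq3$ with bounded coefficients maps $\mathcal X$ to $\mathcal Y$ with norm at most $CT^{1-j/4}$. Hence
\[
\norm{\mathcal R}_{\mathcal Y\to\mathcal Y}\leq C\big(T^{1/4}+AT^{3/4}\big).
\]
Let $f_*$ be the left side of~\eqref{e:KS} evaluated at $\chi U$. By~\eqref{e:U}, $|f_*|\leq C(|t|^{-1}+A|t|^{-3/4})$, so $\norm{f_*}_{\mathcal Y}\leq C(T^{1/2}+AT^{3/4})$. The function $\phi=\chi U+\mathcal Pf$ solves~\eqref{e:KS} if
\[
f=-f_*-\mathcal Rf-\tfrac12|\nabla\mathcal Pf|^2 .
\]
Note that $\norm{\nabla\varepsilon\cdot\nabla\tilde\varepsilon}_{\mathcal Y}\leq\norm\varepsilon_{\mathcal X}\norm{\tilde\varepsilon}_{\mathcal X}$. So for $T=c(1+A)^{-4/3}$ with $c$ small, the right side is a contraction on a small ball of $\mathcal Y$. We obtain a solution on $[-T,0)$ with $\norm{\phi-\chi U}_{\mathcal X}\leq1$.

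By~\eqref{e:kernel}, each application of Duhamel's formula gains a derivative, so $\phi$ is smooth for $t>-T$. We apply the same argument to $T^{1/2}\phi(Tt,T^{1/4}z)$ on $[-1,-\frac12]$. This function is bounded in $C^3_b$, and the coefficients $T^{1/2}$ and $AT^{3/4}v(T^{1/4}\cdot)$ of its equation are bounded in every $C^j_b$, all uniformly in $A$. Therefore
\[
\norm{\nabla^j\phi(-T/2)}_{L^\infty}\leq C_jT^{-(2+j)/4}\leq C_j(1+A)^{(2+j)/3}\qquad(j\geq0).
\]
We take $\phi(-T/2)$ as the datum, so that $T^*=T/2$. Its bound in $X$ follows by interpolation.

Finally, let $\ell=|t|^{1/4}$. As $t\to0$ we have $\ell^2\phi(t,\ell\,\cdot)\to\Phi$ in $C^3_{loc}$, which gives the lower bound on $\nabla\phi$. Fix an integer $N\geq s$. As $\Phi$ is nonzero and decays, there is $g=\pa_{x_1}^Ng_0$, with $g_0\in C_c^\infty$, such that $\int\Phi g\neq0$. Interpolation between the indices $0$ and $N$ gives $\norm{g(\cdot/\ell)}_{L^2_yH_x^{-s}}\leq C\ell^{8+s}$. Thus, for small $\ell$,
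\[
c\leq\ell^{-14}\Big|\int\phi(t,z)g(z/\ell)\,dz\Big|\leq C\ell^{s-6}\norm{\phi(t)}_X ,
\]
and $\norm{\phi(t)}_X\to\infty$.
\end{proof}

\subsection{Construction of the profile}
It remains to prove Proposition~\ref{p:profile}. Let $r=|z|$. In this subsection $t$ denotes the logarithmic radius defined by $e^{2t}=r^4/32$, and $D$ or a prime denotes $d/dt$. Then $r\pa_r=2D$, and on radial functions in $\R^{16}$,
\[
\Delta^2=16r^{-4}D(D-1)(D+6)(D+7).
\]
Put $\Phi=-480r^{-2}w(t)$ and $g=w-w'$, so that $\pa_r\Phi=960r^{-3}g$. Equation~\eqref{e:profile} becomes $(D-2)(D+5)(D+6)g+60g^2=e^{2t}w'$, that is,
\begin{equation}\label{e:ode}
g'''+9g''+8g'+60(g^2-g)=e^{2t}w',\qquad g=w-w' .
\end{equation}
The solution $w=1$ is the singular steady state $-480r^{-2}$. For $h=w-1$ the equation reads
\begin{equation}\label{e:h}
Lh:=\Pi(D)(D-1)h+e^{2t}h'=60(h-h')^2,\qquad\Pi(\lambda)=\lambda^3+9\lambda^2+8\lambda+60 .
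\end{equation}
Since $\Pi(-9)<0<\Pi(-8)$, the cubic has a root $\lambda_4\in(-9,-8)$. The other two roots have sum in $(-1,0)$ and product larger than $6$. So the roots of $\Pi(\lambda)(\lambda-1)$ are
\[
\lambda_1=1,\qquad\lambda_{2,3}=-\mu\pm i\omega\quad(0<\mu<\tfrac12,\ \omega>0),\qquad\lambda_4\in(-9,-8).
\]
No two of them differ by an integer. The Frobenius method gives a basis of solutions of $Lh=0$,
\[
h_j=e^{\lambda_jt}\Big(1+\sum_{n\geq1}a_{j,n}e^{2nt}\Big),\qquad j=1,\dots,4,
\]
with $h_1,h_4$ real and $h_3=\overline{h_2}$.

We begin with a regular steady state that spirals into the singular one.

\begin{lemma}\label{l:Q}
The equation $Q'''+9Q''+8Q'+60(Q^2-Q)=0$ has a positive solution on $\R$ with the following properties. As $t\to-\infty$, the functions $Q,Q',Q''$ are $O(e^{2t})$. As $t\to+\infty$, the functions $Q-1,Q',Q''$ are $O(e^{-\mu t})$, and
\[
Q(t)=1+\Re\big(\alpha e^{\lambda_2t}\big)+o(e^{-\mu t})\qquad\text{for some }\alpha\in\mathbb C\setminus\{0\}.
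\]
\end{lemma}

\begin{proof}
The equilibrium $0$ has exponents $2,-5,-6$. Let $Q\sim e^{2t}$ be the positive branch of its unstable manifold. Let $f(Q)=60(Q^2-Q)$, and define
\begin{align*}
\mathcal E&=180Q^3-270Q^2+f(Q)Q'+4Q'^2+6Q'^3+\tfrac12(Q''+9Q')^2,\\
G&=132-120Q-18Q'' .
\end{align*}
Without the term $6Q'^3$, $\mathcal E$ is Barbashin's Lyapunov function for third order equations~\cite{Ba}. Direct differentiation gives
\begin{equation}\label{e:lyap}
\mathcal E'=-GQ'^2,\qquad G'+9G=108+24Q'+1080(Q-1)^2 .
\end{equation}
Also $(D+6)(Q''+3Q'-10Q)=-60Q^2$, and integration from $-\infty$ yields
\begin{equation}\label{e:sign}
Q''+3Q'-10Q\leq0 .
\end{equation}

Let $(-\infty,t_*)$ be the maximal interval on which $Q$ exists with $Q>0$ and $Q'>-2$. At $-\infty$ we have $G\to132$ and $\mathcal E\to0$. So~\eqref{e:lyap} shows that $G\geq6$ on this interval, and that $\mathcal E$ is negative and nonincreasing there. Where $Q\geq1$, this gives $180Q^3-270Q^2-2f(Q)\leq48$, so $Q$ is bounded. The inequality $\mathcal E<0$ then bounds $Q'$, and next $Q''$.

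Suppose that $t_*<\infty$. Then $Q$ extends past $t_*$, $\mathcal E(t_*)<0$, and one of two cases occurs at $t_*$.
\begin{itemize}
\item $Q=0$ and $-2\leq Q'\leq0$. By~\eqref{e:sign}, $Q''+9Q'\leq6Q'\leq0$. Hence $\mathcal E\geq Q'^2(22+6Q')\geq0$.
\item $Q\geq0$, $Q'=-2$ and $Q''\leq0$. Then $Q''+9Q'\leq-18$, and
\[
\mathcal E\geq180Q^3-390Q^2+120Q+130=10\big[(3Q-4)^2(2Q+1)+4Q-3\big].
\]
This is positive for $Q\geq\frac34$. It is also positive for $0\leq Q\leq\frac34$, where $(3Q-4)^2>3$.
\end{itemize}
Both cases are contradictory, so $t_*=\infty$. Since $\mathcal E'\leq-6Q'^2$ and the orbit is bounded, $Q'\to0$. The $\omega$-limit set therefore consists of equilibria. It does not contain $0$, where $\mathcal E=0$. So $(Q,Q',Q'')\to(1,0,0)$, and the convergence is exponential because the roots of $\Pi$ have negative real parts.

The function $\xi=Q-1$ solves the linear equation $\xi'''+9\xi''+8\xi'+60Q\xi=0$. This is an integrable perturbation of $\Pi(D)\xi=0$ near $+\infty$. By Levinson's theorem~\cite[Chapter 3, Theorem 8.1]{CL}, it has a basis of solutions with $(\xi_j,\xi_j',\xi_j'')=e^{\lambda_jt}\big((1,\lambda_j,\lambda_j^2)+o(1)\big)$, $j=2,3,4$. Only the claim $\alpha\neq0$ is left.

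If $\alpha=0$, then $\xi$ is a nonzero multiple of $\xi_4$. Put $u_1=\xi$, $u_2=(2-D)u_1$ and $u_3=-(D+5)u_2$. As $\lambda_4<-5$, these three functions have the same strict sign for large $t$. They satisfy
\[
-u_1'=-2u_1+u_2,\qquad-u_2'=5u_2+u_3,\qquad-u_3'=6u_3+60(Q+1)u_1 .
\]
The off-diagonal coefficients are nonnegative, so the common sign persists as $t$ decreases. The last equation then forces $|u_3|\to\infty$ as $t\to-\infty$. This contradicts the boundedness of the orbit.
\end{proof}

Next we construct solutions of~\eqref{e:ode} that are regular at $r=0$. For a matching point $t_0$, write $Jh=(h,h',h'',h''')(t_0)$. We only consider $t_0<0$ so negative that $h_1'(t_0)\neq0$. For $(\vartheta,\kappa)\in\R^2$ we may then define
\begin{equation}\label{e:cyl}
h_{\vartheta,\kappa}=\Re\Big(\frac{\alpha e^{i\vartheta}}{1-\lambda_2}h_2\Big)+c(\vartheta,\kappa)h_1,\qquad\text{with $c(\vartheta,\kappa)$ fixed by }h_{\vartheta,\kappa}'(t_0)=\kappa .
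\end{equation}

\begin{lemma}\label{l:inner}
There is $t_0$ with the following property. Let $(\vartheta,\kappa)$ range over a compact set, let $n$ be a sufficiently large integer, and put $a=(2\pi n+\vartheta)/\omega$. Then~\eqref{e:ode} has a solution $w=w_{n,\vartheta,\kappa}$ on $(-\infty,t_0]$ with $w=O(e^t)$ and $g=O(e^{2t})$ at $-\infty$. The vector $J(w-1)$ is continuous in $(\vartheta,\kappa)$, and
\[
e^{\mu a}J(w-1)\to Jh_{\vartheta,\kappa}\qquad\text{uniformly as }n\to\infty .
\]
\end{lemma}

\begin{proof}
Let $Q_a=Q(\cdot+a)$, and introduce the weights
\[
M(t)=\min\{e^{2(t+a)},e^{-\mu(t+a)}\},\qquad N(t)=\min\{e^{t+a},e^{-\mu(t+a)}\}.
\]
Then $|Q_a'|\leq CM$. For $t\leq0\leq a$ we have
\begin{equation}\label{e:weights}
\int_t^\infty e^{t-t'}M(t')\,dt'\leq CN(t),\qquad e^{t-\mu a}\leq N(t),\qquad e^tN(t)\leq M(t),\qquad e^tM(t)\leq e^{-\mu a}.
\end{equation}
We seek $g=Q_a+\eta$ and $w=g+p$, where
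\[
p(t)=\kappa e^{-\mu a}e^{t-t_0}+\int_t^{t_0}e^{t-t'}g'(t')\,dt' .
\]
Since $p'=p-g'$, we have $w'=p$ and $w-w'=g$. So~\eqref{e:ode} reduces to
\begin{equation}\label{e:eta}
\eta'''+9\eta''+8\eta'+60(2Q_a-1)\eta=e^{2t}p-60\eta^2 .
\end{equation}
On $t\leq-a$, the operator on the left is an integrable perturbation of one with exponents $2,-5,-6$. On $t\geq-a$, it is an integrable perturbation of $\Pi(D)$. By Gronwall's inequality, the propagator of the associated first order system from $t'$ to $t\geq t'$ has norm at most $CM(t)/M(t')$. We use the norm
\[
\norm\eta_*=\sup_{t\leq t_0}\frac{|\eta|+|\eta'|+|\eta''|}{e^tM(t)} .
\]
Duhamel's formula from $-\infty$ sends a source bounded by $e^tM$ to a solution with $\norm\eta_*\leq C$. By~\eqref{e:weights},
\[
|p|\leq C\big(1+|\kappa|e^{-t_0}+e^{t_0}\norm\eta_*\big)N,\qquad e^{2t}N\leq e^tM,\qquad\eta^2\leq e^{-\mu a}\norm\eta_*^2\,e^tM .
\]
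Thus~\eqref{e:eta} is solved by a fixed point of a map that is the sum of a constant, a linear and a quadratic term. Their norms are at most $C(1+|\kappa|e^{-t_0})$, $Ce^{t_0}$ and $Ce^{-\mu a}$, with $C$ independent of $t_0,a,\kappa$. Fix $t_0$ with $Ce^{t_0}\leq\frac14$. For large $n$, the map is a contraction on a ball whose radius depends only on the compact set of parameters. The fixed point gives a solution with the stated behavior at $-\infty$.

If the parameters converge with $n$ fixed, the fixed points are bounded in $C^3_{loc}$. By dominated convergence, each of their limits in $C^2_{loc}$ is a fixed point in the ball. Uniqueness therefore gives the continuity of $J(w-1)$.

Now let $n\to\infty$, with parameters converging to $(\vartheta,\kappa)$. By the bounds above, the functions $\tilde h=e^{\mu a}(w-1)$ are bounded in $C^3_{loc}((-\infty,t_0])$. They solve $L\tilde h=60e^{-\mu a}(\tilde h-\tilde h')^2$, so they are precompact in $C^3_{loc}$, and each limit $h$ solves $Lh=0$. We have $h'(t_0)=\kappa$. By Lemma~\ref{l:Q} and the bound on $\norm\eta_*$,
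\[
h-h'=\Re\big(\alpha e^{i\vartheta}e^{\lambda_2t}\big)+O\big(e^{(1-\mu)t}\big)\qquad(t\leq t_0).
\]
Letting $t\to-\infty$ determines the coefficients of $h_4,h_2,h_3$ in $h$. Hence $h=h_{\vartheta,\kappa}$, which proves the uniform convergence.
\end{proof}

We now describe the solutions with the required decay as $r\to\infty$.

\begin{lemma}\label{l:outer}
There are a two dimensional space $E$ of real solutions of $Lh=0$, and a $C^1$ map $\Theta$ from a neighborhood of $0\in\R^4$ to $\R^2$, such that:
\begin{itemize}
\item[(i)] $\Theta(0)=0$ and $\ker d\Theta(0)=JE$;
\item[(ii)] every zero of $\Theta$ equals $Jh$ for a solution of~\eqref{e:h} with $h,h',h'',h'''$ bounded on $[t_0,\infty)$;
\item[(iii)] $E$ meets $W=\operatorname{span}_\R\{h_1,\Re h_2,\operatorname{Im}h_2\}$ in a line, and $h_1\notin E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta=\frac32e^{2t/3}$, so that $D=\frac23\zeta\pa_\zeta$ and $e^{2t}=(\frac23\zeta)^3$. After division by $(\frac23\zeta)^4$, equation~\eqref{e:h} becomes
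\begin{equation}\label{e:zeta}
(L_0+L_1)h=c_4\zeta^{-4}\big(h-\tfrac23\zeta\pa_\zeta h\big)^2,\qquad L_0=\pa_\zeta^4+\pa_\zeta,\quad L_1=\sum_{i=0}^3c_i\zeta^{i-4}\pa_\zeta^i,
\end{equation}
with real constants $c_i$. On a half-line $[\zeta_1,\infty)$, consider the spaces $\mathcal Z\subset C^4$ and $\mathcal F\subset C^0$ with norms
\[
\norm h_{\mathcal Z}=\sup|h|+\sum_{i=1}^4\sup\zeta^3|\pa_\zeta^ih|,\qquad\norm f_{\mathcal F}=\sup\zeta^3|f| .
\]
The kernel of $L_0$ in $\mathcal Z$ is spanned by $1$ and $e^{-\zeta}$. The operator $\pa_\zeta^3+1$ has a fundamental solution that is $O(e^{-|\zeta|/2})$ together with two derivatives. Extend $f$ by zero, convolve it with this solution, and integrate from $+\infty$. This defines a right inverse $R_0:\mathcal F\to\mathcal Z$ of $L_0$, bounded uniformly for $\zeta_1\geq1$.

Since $\norm{L_1}_{\mathcal Z\to\mathcal F}\leq C/\zeta_1$, the operator $L_0+L_1=L_0(I+R_0L_1)$ is onto, with a two dimensional kernel $E$, when $\zeta_1$ is large. Solutions of linear equations extend uniquely across compact intervals, so the same holds on the half-line $t\geq t_0$. The right side of~\eqref{e:zeta} is a bounded quadratic map from $\mathcal Z$ to $\mathcal F$. By the implicit function theorem, the small solutions in $\mathcal Z$ form a smooth surface tangent to $E$. As $J$ is injective on $E$, it maps a neighborhood of $0$ in this surface onto a surface in $\R^4$ tangent to $JE$. A local defining function $\Theta$ of the latter satisfies (i) and (ii).

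To prove (iii), we compute $E$. Put $b_j=\lambda_j/2$, and consider the Meijer $G$-functions (see~\cite[\S16.17, \S16.21]{DLMF})
\[
H_\pm(t)=\frac1{2\pi i}\int_{\mathcal C}F_\pm(\xi)\Big(\frac{e^{2t}}8\Big)^\xi d\xi,\qquad F_\pm(\xi)=e^{\pm i\pi\xi}\,\Gamma(\xi)\prod_{j=1}^4\Gamma(b_j-\xi).
\]
The contour runs from $-i\infty$ to $i\infty$, with the poles of $\Gamma(\xi)$ on its left and those of the $\Gamma(b_j-\xi)$ on its right. Such a contour exists, and all poles are simple, because $0,b_1,\dots,b_4$ are distinct modulo $\mathbb Z$. By Stirling's formula, $F_\pm$ decays exponentially in vertical strips. The identity
\[
(\xi-1)F_\pm(\xi-1)=-F_\pm(\xi)\prod_j(\xi-b_j)
\]
gives $LH_\pm=0$. Moving the contour to the left shows that $H_\pm$ is a constant plus a function that is $O(e^{-2t})$, with all its derivatives, as $t\to+\infty$. So $H_\pm$ lies in the complexification of $E$. Moving the contour to the right gives the expansion at $-\infty$, and hence
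\[
H_\pm=\sum_{j=1}^4C_je^{\pm i\pi b_j}h_j,\qquad C_j=8^{-b_j}\,\Gamma(b_j)\prod_{l\neq j}\Gamma(b_l-b_j)\neq0 .
\]
The numbers $e^{2\pi ib_j}$ are distinct. So in a nontrivial combination of $H_+$ and $H_-$, at most one of the four coefficients vanishes. In particular $H_+$ and $H_-$ span the complexification of $E$, and $h_1\notin E$. Finally $C_4\neq0$ shows that $E\not\subset W$, so $E\cap W$ is a line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:profile}]
By~\eqref{e:cyl}, the map $(\vartheta,\kappa)\mapsto h_{\vartheta,\kappa}$ is a regular parametrization of a cylinder in $W$ with axis $\R h_1$. The line $E\cap W$ passes through the origin and is not the axis. It therefore crosses the cylinder transversally in $W$, at some parameter $(\vartheta_*,\kappa_*)$. This parameter is a nondegenerate zero of the planar map
\[
(\vartheta,\kappa)\mapsto d\Theta(0)Jh_{\vartheta,\kappa}.
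\]
By Lemma~\ref{l:inner}, the continuous maps $e^{\mu a}\Theta\big(J(w_{n,\vartheta,\kappa}-1)\big)$ converge to this map, uniformly on a small disc around $(\vartheta_*,\kappa_*)$. By the stability of the Brouwer degree, they have a zero for every large $n$. By Lemma~\ref{l:outer}(ii), the corresponding $w$ extends to a solution of~\eqref{e:ode} on $\R$, with $w,\dots,w'''$ bounded on $[t_0,\infty)$.

Then $\Phi=-480r^{-2}w$ solves~\eqref{e:profile} for $r>0$ and has the required decay. It is nonzero, since $w(t_0)$ is close to $1$. Near $r=0$ we have $w=O(r^2)$ and $g=O(r^4)$, so $\Phi$ and $\nabla\Phi$ are bounded. Cutting off a test function on the ball of radius $\ell$ produces an error $O(\ell^{12})$. Hence~\eqref{e:profile} holds in distributions on $\R^{16}$, and $\Phi$ is smooth by elliptic regularity.
\end{proof}

\section{Global existence for the Keller-Segel equation with a planar flow}\label{s:KSegel}
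Here $\gamma=1$. By the standard local theory, \eqref{e:KSegel} has a nonnegative solution that is classical for $t>0$, conserves $\bar\rho$, and continues as long as it is bounded. We will bound the drift $\nabla c$ independently of the bootstrap constant.

\begin{proof}[Proof of Theorem~\ref{t:KSegel}]
Let $B_0=1+\norm{\rho_0}_{L^\infty}$. We have $\pa_t\rho+(Av+\nabla c)\cdot\nabla\rho-\Delta\rho\leq\rho^2$. By the maximum principle, $\norm{\rho(t)}_{L^\infty}\leq2B_0$ for $t\leq h_0=1/(2B_0)$. At all times,
\[
\norm{\pa_y\av c}_{L^\infty}\leq\norm{\av\rho-\bar\rho}_{L^1_y}\leq2L_dB_0 .
\]
Put $K=2L_dB_0+1$. Suppose that $\norm{\nabla c}_{L^\infty}\leq K$ on an interval $[h,t_*]$ with $0<h\leq h_0$. Then, on this interval and for $p\geq2$,
\[
\frac d{dt}\int\rho^p+\norm{\nabla\rho^{p/2}}_{L^2}^2\leq p^2K^2\int\rho^p .
\]
The Moser-Alikakos iteration~\cite{Al} turns these inequalities into the bound
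\[
\sup_{[h,t_*]}\norm\rho_{L^\infty}\leq C(K,\T^d)\max\{\norm{\rho(h)}_{L^\infty},\norm{\rho_0}_{L^1}\}\leq B,
\]
where $B\geq2B_0$ depends only on $B_0$ and $\T^d$.

Assume that there is a first time $t_*$ with $\norm{\rho(t_*)}_{L^\infty}=2B$. Then $t_*>h_0$, and $\norm{\rho\nabla c}_{L^2}\leq CB^2$ on $[0,t_*]$. For $t\in[h,t_*]$, the energy estimate gives $\norm{\rho(t)-\cS_h\rho(t-h)}_{L^2}\leq CB^2h^{1/2}$. Consequently
\[
\norm{\rho_{\neq}(t)}_{L^2}\leq CB\,4^{-h/\tau_1(A)}+CB^2h^{1/2}.
\]
By elliptic regularity and interpolation,
\[
\norm{\nabla c_{\neq}}_{L^\infty}\leq C\norm{\rho_{\neq}}_{L^{2d}}\leq CB^{1-1/d}\norm{\rho_{\neq}}_{L^2}^{1/d}.
\]
Choose first $h$ small and then, by Proposition~\ref{p:lin}(i), $A_0$ large, so that the right side is at most $1$ on $[h,t_*]$ for $A\geq A_0$. These choices depend only on $B_0$, $\T^d$ and $V$. Then $\norm{\nabla c}_{L^\infty}\leq K$ on $[h,t_*]$, so $\norm{\rho(t_*)}_{L^\infty}\leq B$, a contradiction. Hence the solution is global and bounded by $2B$.
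\end{proof}

\end{document}
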